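\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\uH}{\underline H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Subsonic jets with rough incoming flows]{Two-dimensional subsonic jets with rough incoming flows and the critical mass flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

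\begin{abstract}
We solve the jet problem for the two-dimensional steady compressible Euler system when the incoming velocity is merely bounded, lower semicontinuous and positive almost everywhere. Vortex sheets and stagnation regions are allowed. A subsonic jet exists whenever the upstream Mach number is below a constant determined by the nozzle and the adiabatic exponent alone. The jet is unique, and its maximal Mach number tends to one at the critical mass flux. We also show by a smooth example that the fluxes admitting a subsonic jet need not form an interval. The main tools are a pressure estimate which does not involve the vorticity and a maximum principle for the flow force function.
\end{abstract}

\keywords{steady Euler equations, jet, subsonic flows, free boundary, vortex sheet, stagnation, critical mass flux}
\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
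A gas leaving a nozzle forms a jet, whose boundary is a streamline of unknown position and constant pressure. For irrotational subsonic flows this free boundary problem was solved by Alt, Caffarelli and Friedman \cite{ACF} with the variational method of \cite{AC}.

Rotational subsonic flows were first understood in fixed nozzles. Xie and Xin \cite{XX} treated small vorticity, and Du, Xie and Xin \cite{DXX} treated convex incoming profiles. Chen, Huang, Wang and Xiang \cite{CHWX} allowed large vorticity and a contact discontinuity, under sign conditions at the walls and at the jump. Recently Chen, Deng and You \cite{CDY} removed these conditions for piecewise $C^{1,\alpha}$ data with one jump. Their solutions exist on an interval of wall amplitudes which ends when the flow becomes sonic or the horizontal mass flux degenerates. Incompressible nozzle flows with stagnation regions were constructed in \cite{LLSX}.

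The work closest to ours is that of Li, Shi, Tang and Xie \cite{LSTX}. They found a variational structure for rotational compressible flows and obtained a unique subsonic jet for all mass fluxes $Q$ above a number $Q_c$, provided the incoming velocity satisfies
\begin{equation}\label{old}
\bar u\in C^{1,1}([0,\bar H]),\qquad \bar u>0,\qquad \bar u'(0)=0,\qquad \bar u'(\bar H)\ge0 .
\end{equation}
They describe $Q_c$ by an alternative: either the maximal Mach number tends to one as $Q\downarrow Q_c$, or the jets admit no uniformly subsonic continuation below $Q_c$. Li \cite{Li} extended this result, with the same alternative, to the full Euler system under an additional smallness condition on the derivative of the incoming density.

Three questions remain. Is \eqref{old} needed? Can the Mach number stay away from one at $Q_c$? Is $Q_c$ a threshold below which subsonic jets do not exist? We answer all three.

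\subsection{The problem and main results}
We write $(x,y)$ for the coordinates and consider
\begin{equation}\label{euler}
\nabla\cdot(\rho\bu)=0,\qquad \nabla\cdot(\rho\bu\otimes\bu)+\nabla p=0,\qquad p=\rho^\gamma/\gamma,\quad\gamma>1 .
\end{equation}
The Mach number is $M=|\bu|\rho^{(1-\gamma)/2}$. The axis of symmetry is $S_0=\{y=0\}$, the wall is $S_1=\{x=\Theta(y),\ 1\le y<\bar H\}$, and the orifice is $A=(0,1)$. Let $\theta_w\in(-\pi,0)$ be the inclination of $S_1$, oriented towards $A$. We assume
\begin{equation}\label{wall}
\begin{gathered}
\Theta\in C^1([1,\bar H)),\qquad \Theta(1)=0,\qquad \Theta(\bar H-)=-\infty,\\
\theta_w \text{ is uniformly $\bar\alpha$-H\"older in arclength for some }\bar\alpha\in(0,1).
\end{gathered}
\end{equation}
This is the class of nozzles in \cite{LSTX}, with the $C^{1,\bar\alpha}$ regularity at the upstream end understood as regularity of the curve. Since $\int|\sin\theta_w|\,ds=\bar H-1$, we have $\theta_w\to0$ upstream. Hence
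\[
\Omega=\{0<y<1\}\cup\{1\le y<\bar H,\ x<\Theta(y)\}
\]
is a uniformly Lipschitz domain. For the incoming velocity we assume only
\begin{equation}\label{prof}
\bar u\text{ is bounded},\quad \bar u>0\text{ a.e.},\quad \bar u(y)=\operatorname*{ess\,liminf}_{y'\to y}\bar u(y')\ \text{ for all }y\in[0,\bar H].
\end{equation}
The last condition can be arranged by a change on a null set whenever $\bar u$ agrees a.e.\ with a lower semicontinuous function. This covers all $BV$ and all Riemann integrable profiles. Given $Q>0$, set
\[
\bar\rho=\frac{Q}{\int_0^{\bar H}\bar u},\qquad \bar\psi(y)=\bar\rho\int_0^y\bar u,\qquad
\mathcal B(\bar\psi(y))=\frac{\bar u(y)^2}{2}+\frac{\bar\rho^{\gamma-1}}{\gamma-1}.
\]

\begin{problem}\label{pb}
Find a constant $p_e$ and a curve $\Gamma=\{x=\Upsilon(y),\ \uH<y\le1\}$, with $0<\uH<1$, $\Upsilon$ continuous, $\Upsilon(1)=0$ and $\Upsilon(\uH+)=\infty$. In the domain $\cO$ bounded by $S_0$, $S_1$ and $\Gamma$, find $0<\rho\in C(\overline\cO)$ and $\bu\in L^\infty(\cO)$ with the following properties.
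\begin{enumerate}
\item The system \eqref{euler} holds in distributions, and $\rho\bu=(\psi_y,-\psi_x)$ with $0\le\psi\le Q$. Moreover $\psi=0$ on $S_0$, $\psi=Q$ on $S_1\cup\Gamma$, and $p=p_e$ on $\Gamma$.
\item Almost everywhere, $\frac12|\bu|^2+\frac{\rho^{\gamma-1}}{\gamma-1}=\mathcal B(\psi)$, and $u_2<0$ wherever $\bu\neq0$. The flow is subsonic: $\mathfrak M:=\operatorname{ess\,sup}_{\cO}M<1$.
\item The horizontal translates of the flow converge upstream to $(\bar\rho,\bar u,0)$. Downstream they converge to a shear flow in $0<y<\uH$ with positive velocity, flux $Q$, pressure $p_e$ and Bernoulli function $\mathcal B$. The convergence is locally uniform for $p$ and in $L^1_{loc}$ for $\bu$.
\end{enumerate}
\end{problem}

Let $\cQ$ be the set of fluxes for which Problem \ref{pb} has a solution. Let $Q_*=(\sup\bar u)^{2/(\gamma-1)}\int_0^{\bar H}\bar u$ be the flux at which the incoming flow is sonic.

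\begin{thm}\label{main}
Assume \eqref{wall} and \eqref{prof}.
\begin{enumerate}
\item[(i)] (Existence) The set $\cQ$ is open, and $(C_0Q_*,\infty)\subset\cQ\subset(Q_*,\infty)$, where $C_0$ depends only on $\gamma$ and $S_1$.
\item[(ii)] (Uniqueness) For every $Q\in\cQ$ the solution, including $p_e$ and $\Gamma$, is unique.
\item[(iii)] (Critical mass flux) $\mathfrak M\to1$ whenever $Q\in\cQ$ tends to a point of $\partial\cQ$. In particular $Q_c:=\inf\{Q:(Q,\infty)\subset\cQ\}$ lies in $[Q_*,C_0Q_*]$, it does not belong to $\cQ$, and $\mathfrak M\to1$ as $Q\downarrow Q_c$.
\item[(iv)] (Regularity) $S_1\cup\Gamma$ is a $C^1$ curve, $\Upsilon\in C^1((\uH,1])$, and the slope of $\Gamma$ tends to zero downstream. If $\bar u$ is continuous, then $\bu\in C(\overline\cO)$. If $\bar u\in C^{1,1}$, $\bar u>0$ and $\bar u'(\bar H)\ge0$, then $u_2<0$ in $\cO$. In this case, for all $\alpha\in(0,1)$, we have $\rho,\bu\in C^{1,\alpha}_{loc}(\cO\cup S_0)$ and $\Upsilon\in C^{2,\alpha}_{loc}((\uH,1))$, and the far fields are attained in $C^{1,\alpha}_{loc}$.
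\end{enumerate}
\end{thm}

It is natural to expect that $\cQ=(Q_c,\infty)$. This is false, even under \eqref{old}.

\begin{thm}\label{counter}
Let $\gamma>1$.
\begin{enumerate}
\item[(i)] There are a smooth nozzle, a smooth positive $\bar u$ which is constant near $0$ and $\bar H$, and fluxes $Q_2<Q_1$ such that $Q_2\in\cQ$ and $Q_1\notin\cQ$.
\item[(ii)] There are a smooth nozzle, a smooth positive $\bar u$ with $\bar u'(0)=0>\bar u'(\bar H)$, and $Q\in\cQ$ such that the gas is at rest in a nonempty open subset of $\cO$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 1]{LSTX} and shows that the first case of its alternative always occurs. The condition $\bar u'(0)=0$ is never needed. By Theorem \ref{counter}(ii), the condition $\bar u'(\bar H)\ge0$ cannot be dropped if one insists on $u_2<0$. Note that Problem \ref{pb} imposes Bernoulli's law in stagnant regions too, which fixes their pressure.
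\end{rmk}

\begin{rmk}
The theorem carries over to the full Euler system by the substitution principle of Munk and Prim \cite{MP}. Let the incoming data be a pressure $\bar p$, a velocity $\bar u$, and a density $\bar\varrho(y)$ bounded above and away from zero. Put $\bar\rho=(\gamma\bar p)^{1/\gamma}$ and $k=(\bar\varrho/\bar\rho)^{1/2}$, and suppose that $k\bar u$ satisfies \eqref{prof}. Take the isentropic jet with incoming velocity $k\bar u$, and extend $k$ as a constant along streamlines. Then $(k^2\rho,\bu/k,p)$ has the same streamlines, momentum flux and Mach number, and it solves the full Euler system with the given data. Thus Theorem \ref{main} holds with $\bar p$ as the parameter, without the smallness condition of \cite{Li}.
\end{rmk}

\begin{rmk}
We do not treat measurable profiles without a lower semicontinuous representative, and we do not construct a sonic flow at $Q=Q_c$.
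\end{rmk}

We now describe the main ideas. The pressure $p$ and the flow angle $\theta$ satisfy a first order system in which the vorticity does not appear. This system degenerates at stagnation points, but one of the two inequalities of quasiconformality survives. Since $\theta$ is bounded, a length--area argument gives a modulus of continuity for $p$ which is independent of $\bar u$. Quasiconformal methods for irrotational flows go back to Bers \cite{Bers}, and the equation for the angle of a rotational incompressible flow was used in \cite{HN}.

Because this estimate is uniform, we may construct the jet for a convenient approximating gas, which is incompressible and irrotational near the free boundary. For this we use the variational structure of \cite{LSTX} and the continuous fit method of \cite{ACF}. No theorem of \cite{LSTX} is needed. Uniqueness follows from a maximum principle for the flow force function, a quantity familiar from water waves \cite{BL}. Uniqueness and compactness then give criticality, as they do for potential flows \cite{Bers,DXY}.

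The counterexample rests on the Prandtl--Glauert effect. A higher Mach number amplifies the pressure rise at a concave bend. This can create a stagnant region which hides a sharp convex bend, while the same bend chokes the flow at a lower Mach number.

Section \ref{s2} sets up the stream function formulation, and Section \ref{s3} proves the basic estimates. Approximate jets are constructed in Section \ref{s4}, and we pass to the limit in Section \ref{s5}. Uniqueness is proved in Section \ref{s6}, and the proof of Theorem \ref{main} is completed in Section \ref{s7}. Section \ref{s8} contains the proof of Theorem \ref{counter}.

\section{Stream function formulation and subsonic truncation}\label{s2}

\subsection{Normalization and truncation}
Divide $\rho$ by $\bar\rho$ and $\bu$ by $\sup\bar u$, and replace $p$ by $(p-p(\bar\rho))/(\bar\rho\sup\bar u^2)$. We keep the same letters. Now $\sup\bar u=1$, the upstream pressure is $0$, and $\psi$ takes values in $[0,Z]$ with $Z=\int_0^{\bar H}\bar u\le\bar H$. The flux enters only through the largest upstream Mach number
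\[
\eps=(Q_*/Q)^{(\gamma-1)/2}.
\]
Let $b=\bar u\circ\bar\psi^{-1}$. Since $\bar\psi$ and its inverse preserve null sets, $b$ satisfies \eqref{prof} on $[0,Z]$. In particular it is lower semicontinuous. With $q=|\bu|$, Bernoulli's law becomes $p=\Pi(q,b(\psi))$, where
\[
\Pi(q,b)=\frac{\rho^\gamma-1}{\gamma\eps^2},\qquad \rho^{\gamma-1}=1+\frac{\gamma-1}2\eps^2(b^2-q^2).
\]
One has $M^2=\eps^2q^2\rho^{1-\gamma}$, $\Pi_q=-\rho q$, $\Pi_{qq}=-\rho(1-M^2)$ and $\Pi_b=\rho b$.

Fix $M_\sharp\in(0,1)$ and let $\eps\le M_\sharp$. For $b\in[0,1]$, let $q_\sharp(b)$, $\rho_\sharp(b)$ and $m_\sharp=\rho_\sharp q_\sharp$ describe the state with Mach number $M_\sharp$. Then $q_\sharp\ge\max(b,c/\eps)$, $q_\sharp'\ge0$ and $m_\sharp'=\frac{\gamma+1}{\gamma-1}\rho_\sharp q_\sharp'$. For $q>q_\sharp$ we redefine
\[
\Pi(q,b)=\Pi(q_\sharp,b)-m_\sharp(q-q_\sharp)-\tfrac K2(q-q_\sharp)^2 .
\]
In this range $\Pi_b=\rho_\sharp b+(Kq_\sharp'-m_\sharp')(q-q_\sharp)$. So if $K=K(\gamma,M_\sharp)$ is large, $\Pi$ is nondecreasing in $b$, and the \emph{truncated gas} $\fp(q,z)=\Pi(|q|,b(z))$ satisfies
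\begin{equation}\label{gas}
\fp\text{ is even and $C^{1,1}$ in }q,\qquad K^{-1}\le-\fp_{qq}\le K,\qquad|\fp(0,z)|\le K .
\end{equation}

\subsection{Reformulation in terms of the stream function}
For any $\fp$ satisfying \eqref{gas}, put
\[
m=-\fp_q,\qquad p_0(z)=\fp(0,z),\qquad G(\xi,z)=\max_{w\in\R^2}\{\xi\cdot w+\fp(|w|,z)\}.
\]
Thus $p_0$ is the stagnation pressure, and $p_0-\fp$ is comparable to $q^2$. By concavity,
\begin{equation}\label{young}
G(\xi,z)-\xi\cdot w-\fp(|w|,z)\ge\tfrac1{2K}|w-\nabla_\xi G(\xi,z)|^2,
\end{equation}
and both sides vanish for $w=\nabla_\xi G$. A function $\psi$ determines a velocity by $v=(-u_2,u_1)=\nabla_\xi G(\nabla\psi,\psi)$ and a density by $\rho=m/q$, where $q=|v|$. Then $\nabla\psi=\rho v$, and Bernoulli's law reads
\begin{equation}\label{bern}
p=\fp(q,\psi)=G(\nabla\psi,\psi)-\nabla\psi\cdot v .
\end{equation}

For $t\le\min p_0$, let $\fq(t,z)$ and $\mu(t,z)$ be the values of $q$ and $m$ at which $\fp=t$. The shear flow $\phi_t$ of pressure $t$ and its width $\cH(t)$ are given by
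\[
\int_0^{\phi_t(y)}\frac{dz}{\mu(t,z)}=y,\qquad \cH(t)=\int_0^Z\frac{dz}{\mu(t,z)},
\]
and we set $\phi_t=Z$ for $y\ge\cH(t)$. The function $\cH$ is strictly increasing. For the truncated gas, $p_0\ge0$, $\cH(0)=\bar H$ and $\phi_0=\bar\psi$.

For the truncated gas, a \emph{$\fp$-jet} is a solution of Problem \ref{pb} with the following changes. The pressure is continuous on $\overline\cO$, the stream function is Lipschitz, the equation of state and Bernoulli's law are replaced by \eqref{bern}, and there is no restriction on the Mach number. Its far fields are $\phi_0$ and $\phi_{p_e}$. Hence $\cH(p_e)=\uH<1$ and $p_e<0$. Solutions of Problem \ref{pb} with $\mathfrak M\le M_\sharp$ are exactly the $\fp$-jets with $q\le q_\sharp(b(\psi))$. We always extend $\psi$ by $Z$ and $p$ by $p_e$ to $\Omega\setminus\cO$.

\subsection{Smooth gases}
We call $\fp$ a \emph{smooth gas} if it is smooth, satisfies \eqref{gas}, is independent of $z$ near $z=0$, has $z$-derivatives of natural (quadratic) growth in $q$, and satisfies
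\[
\fp(q,z)=p_0(Z)-q^2/2\qquad\text{for $z$ near }Z .
\]
Thus solutions of the Euler--Lagrange equation are harmonic where they are close to $Z$.

The truncated gas is approximated by smooth gases $\fp_k$ as follows. Let $b_k(z)=\inf_{z'}\{b(z')+k|z-z'|\}$, changed by at most $1/k$ so as to be constant near both ends. Mollify $\Pi(|q|,b_k(z))$ in $(q,z)$, with error at most $1/k$ for $|q|\le k$. Finally, in a layer of width at most $1/k$ at $z=Z$, interpolate by a cutoff in $z$ to $\fp_k(0,Z)-q^2/2$. Since $b$ is lower semicontinuous and $\Pi_b\ge0$,
\begin{equation}\label{conv}
\fp_k(q,z)\to\fp(q,z),\qquad \liminf_k\fp_k(q,z_k)\ge\fp(q,z)\quad\text{if }z_k\to z .
\end{equation}
This holds for all $q$ if $z<Z$, and for $q=0$ if $z=Z$. It remains true if the data $(\eps,b)$ used at step $k$ are replaced by data converging uniformly to $(\eps,b)$.

\section{Estimates for the pressure and the flow angle}\label{s3}

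In this section $\fp$ is smooth, and $\psi$ is a smooth solution of the Euler--Lagrange equation
\begin{equation}\label{EL}
\nabla\cdot v=G_z(\nabla\psi,\psi)
\end{equation}
in an open set $\cO\subset\Omega$, with $\nabla\psi\ne0$. Define $p$ by \eqref{bern}. Since $G_z=\fp_z$,
\[
\rho\bu\cdot\nabla\bu=m\nabla q-(\nabla\cdot v)\nabla\psi=-\nabla p,
\]
so the momentum equations hold. Write $\bu=q\tau$ with $\tau=(\cos\theta,\sin\theta)$ and $n=(-\sin\theta,\cos\theta)$. Let the subscripts $s$ and $n$ denote derivatives along $\tau$ and $n$. The momentum and mass equations give
\begin{equation}\label{sys}
p_n=-mq\,\theta_s,\qquad \kappa\,p_s=mq\,\theta_n,\qquad \kappa:=qm_q/m\in[K^{-2},K^2].
\end{equation}
For the physical gas $\kappa=1-M^2$. It follows that
\begin{equation}\label{jac}
|\nabla p\wedge\nabla\theta|=\frac{\kappa p_s^2+p_n^2}{mq}=mq\Big(\theta_s^2+\frac{\theta_n^2}{\kappa}\Big),
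\end{equation}
and that
\begin{equation}\label{ell}
\nabla\cdot\big(mq(\theta_s\tau+\kappa^{-1}\theta_nn)\big)=0,\qquad
\nabla\cdot\Big(\frac{\kappa p_s\tau+p_nn}{mq}\Big)=0 .
\end{equation}
On a streamline of constant pressure one has $\theta_n=0$. Put $\sigma=\log(K+1-p)\ge0$. Since $mq\le C(p_0-p)\le C(K+1-p)$, the identity \eqref{jac} yields
\begin{equation}\label{key}
|\nabla\sigma|^2\le C(K)\,|\nabla\sigma\wedge\nabla\theta| .
\end{equation}
No lower bound on $q$ and no $z$-derivative of $\fp$ enter this constant.

By a \emph{level arc} of a smooth function $a$ we mean a component of a regular level set. By Sard's theorem almost every level is regular. Suppose that
\begin{equation}\label{half}
|\nabla a|^2\le K_1|\nabla a\wedge\nabla a'|
\end{equation}
on a level arc of $a$. Then $a'$ is strictly monotone along it. So the arc is not closed, and both its ends leave every compact subset of $\cO$.

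\begin{lem}\label{LA}
Let $I$ be a set of regular values of $a$. Suppose that for each $t\in I$ there is a connected piece $\gamma_t$ of $\{a=t\}$ on which \eqref{half} holds and $\osc a'\le\omega$.
\begin{enumerate}
\item[(a)] If every $\gamma_t$ crosses $B_R(P)\setminus B_r(P)$, then $|I|\le2\pi K_1\omega/\log(R/r)$.
\item[(b)] If every $\gamma_t$ has length at least $cR$ within $\overline{B_R(P)}$, then $|I|\le\pi K_1\omega/c^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{half}, $\int_{\gamma_t}|\nabla a|\le K_1\omega$. If $\lambda\ge0$ satisfies $\int_{\gamma_t}\lambda\ge1$, the Cauchy--Schwarz inequality gives $1\le K_1\omega\int_{\{a=t\}}\lambda^2/|\nabla a|$. By the coarea formula, $|I|\le K_1\omega\iint\lambda^2$. For (a), take $\lambda=(|\cdot-P|\log(R/r))^{-1}$ on the annulus. For (b), take $\lambda=(cR)^{-1}$ on the ball.
\end{proof}

For the next two lemmas we assume the following in a neighborhood of $\overline{B_R(P)}$.
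\begin{itemize}
\item[(H)] $\partial\cO$ consists of $S_0\cup S_1$ and a set $\Gamma$. The functions $p$ and $\theta$ are continuous on $\overline\cO\setminus\{A\}$, and $-\pi\le\theta\le0$. Moreover $\theta=0$ on $S_0$, $\theta=\theta_w$ on $S_1$, and $p=p_e$ on $\Gamma$ and in $\Omega\setminus\cO$.
\end{itemize}
Let $\omega_P(s)$ be the oscillation of the boundary angle on $(S_0\cup S_1)\cap\overline{B_s(P)}$. By \eqref{wall}, $\omega_P(s)\le Cs^{\bar\alpha}$.

\begin{lem}\label{pres}
Let $a$ be a smooth strictly monotone function of $p$. Suppose \eqref{half} holds with $a'=\theta$ wherever $a$ takes values in a set $I$. Let $E\subset\Omega\cap B_r(P)$ be a set on which $\dist(\cdot,\partial\Omega)\ge c_0|\cdot-P|$, and let $R\ge2r$. Then
\[
|a(E)\cap I|\le C(c_0)K_1\Big(\frac{\sup|\theta|}{\log(R/r)}+\sum_{j\ge0}\omega_P(2^{-j}R)\Big).
\]
\end{lem}

\begin{proof}
A level arc which accumulates at $A$ crosses $B_{1/i}(A)\setminus B_s(A)$ for some integer $i$ and all small $s$. By Lemma \ref{LA}(a), such levels form a null set. Discard them, together with the critical levels and the level $p=p_e$.

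For each remaining $t\in a(E)\cap I$, choose $P_t\in E$ with $a(P_t)=t$. Let $\gamma_t$ be the level arc through $P_t$, and put $R_t=\sup_{\gamma_t}|\cdot-P|$. By Lemma \ref{LA}(a), the levels with $R_t>R$ contribute the first term.

If $R_t\le R$, both ends of $\gamma_t$ accumulate on $(S_0\cup S_1)\setminus\{A\}$. Since $\theta$ is monotone on $\gamma_t$, we get $\osc_{\gamma_t}\theta\le\omega_P(R_t)$. The length of $\gamma_t$ is at least
\[
\max\{c_0|P_t-P|,\ R_t-|P_t-P|\}\ge cR_t .
\]
By Lemma \ref{LA}(b), the levels with $2^{-j-1}R<R_t\le2^{-j}R$ have measure at most $CK_1\omega_P(2^{-j}R)$.
\end{proof}

Two points of $\Omega$ at small distance $r$ can be joined to a common point by segments $E$ as in the lemma, of length at most $Cr$. Take $a=\sigma$ and $R=\sqrt r$, and use \eqref{key}. We obtain
\begin{equation}\label{mod}
|\sigma(P)-\sigma(P')|\le\frac{C(K,S_1)}{\log(1/|P-P'|)}\qquad\text{for }|P-P'|\le r_0(S_1).
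\end{equation}
In particular $p$ is continuous at $A$.

\begin{lem}\label{angle}
Suppose that $q\ge c>0$ and $|p|\le C$ in $\cO$ near $\overline{B_R(P)}$, where $R\le1$. Then for $r\le R^2/2$, the oscillation of $\theta$ on each component of $\cO\cap B_r(P)$ is at most $C'/\log(1/r)$. The constant $C'$ depends only on $c$, $C$, $K$ and $S_1$.
\end{lem}

\begin{proof}
By \eqref{jac}, the inequality \eqref{half} holds with $a=\theta$ and $a'=p$. Discard the levels whose arcs accumulate at $A$, as before. Consider the level arcs of $\theta$ which meet $B_r(P)$. Those which leave $B_{\sqrt r}(P)$ account for a set of levels of measure at most $C'/\log(1/r)$. Any other such arc has both ends on $\partial\cO$. They cannot both accumulate on $\Gamma$, because $p$ is strictly monotone along the arc. So its level is a value of the boundary angle in $\overline{B_{\sqrt r}(P)}$. Hence $|\theta(\cO\cap B_r(P))|\le C'/\log(1/r)+\omega_P(\sqrt r)$.
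\end{proof}

\section{The variational problem and the continuous fit}\label{s4}

In this section $\fp$ is a smooth gas and $L$ is large. Let $\Omega_L$ be the part in $|x|<L$ of the domain obtained from $\Omega$ by replacing $\Theta$ with $\max(\Theta,1-L)$. The function $p_0$ is smooth and constant near both ends, so $\cH(t)\to\infty$ as $t\uparrow\min p_0$. Choose $\bar t$ with $\cH(\bar t)=\bar H$. Let $\Lambda_0$ be so large that $t_0=p_0(Z)-\Lambda_0^2/2$ satisfies $\cH(t_0)<1$.

Let $\cK$ consist of the functions $\varphi\in H^1(\Omega_L)$ with $0\le\varphi\le Z$ and the following boundary values: $\phi_{\bar t}$ on $x=-L$, $\phi_{t_0}$ on $x=L$, $0$ on $S_0$, and $Z$ on the rest of $\partial\Omega_L$. Let $\cK'=\{\varphi\in\cK:\phi_{\bar t}\le\varphi\le\phi_{t_0}\}$. For $0\le\Lambda\le\Lambda_0$ put
\[
J_\Lambda(\varphi)=\int_{\Omega_L}G(\nabla\varphi,\varphi)+\frac{\Lambda^2}2\chi_{\{\varphi<Z,\ y<1\}} .
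\]
The last term acts only below the orifice, which keeps the flow attached to the wall. We call a point \emph{wet} if $\psi<Z$ there, and \emph{dry} otherwise.

\begin{lem}\label{minim}
$J_\Lambda$ has a unique minimizer $\psi_\Lambda$ in $\cK'$. It also minimizes $J_\Lambda$ in $\cK$, and it depends continuously on $\Lambda$ in $C(\overline{\Omega_L})$. The wet set is connected, and in it $\psi_\Lambda$ is a smooth solution of \eqref{EL} with $\partial_x\psi_\Lambda>0$.
\end{lem}

\begin{proof}
\emph{Step 1. Barriers and regularity.} By \eqref{young},
\[
G(\nabla\varphi,\varphi)\ge t+\partial_y\int_0^\varphi\fq(t,z)\,dz,
\]
with equality for $\varphi=\phi_t$ where $\phi_t<Z$. Integrating over $\{\varphi<\phi_{\bar t}\}$ with $t=\bar t$ shows that replacing $\varphi$ by $\max(\varphi,\phi_{\bar t})$ does not increase $J_\Lambda$. The same is true for $\min(\varphi,\phi_{t_0})$, because $p_0(Z)-\Lambda^2/2\ge t_0$. So minimizers in $\cK'$, which exist by the direct method, are minimizers in $\cK$.

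They are quasi-minima of $\int(1+|\nabla\varphi|^2)$. Hence they are H\"older continuous on $\overline{\Omega_L}$, uniformly in $\Lambda\le\Lambda_0$ \cite{GG}. They are smooth solutions of \eqref{EL} in the wet set, up to $S_0$ \cite[Chapters 4, 5]{LU}.

\emph{Step 2. Monotonicity and uniqueness.} Extend the functions of $\cK'$ by $\phi_{\bar t}$ for $x<-L$, by $\phi_{t_0}$ for $x>L$, and by $Z$ elsewhere in $0<y<\bar H$. Write $\varphi^s=\varphi(\cdot-se_1)$ for $s\ge0$. Let $\psi$ and $\psi'$ be minimizers. Then $\max(\psi,\psi'^s)\in\cK'$, and $\min(\psi,\psi'^s)=\varphi^s$ for some $\varphi\in\cK'$. Since the integrand does not depend on $x$,
\[
J_\Lambda(\max(\psi,\psi'^s))+J_\Lambda(\varphi)=J_\Lambda(\psi)+J_\Lambda(\psi').
\]
So both new functions are minimizers. Taking $s=0$ and using compactness, we find a largest minimizer $\psi_+$ and a smallest one $\psi_-$. Taking $s>0$ shows that both are nondecreasing in $x$.

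The wet set of a monotone minimizer is connected, since each wet point is joined horizontally to the side $x=-L$. The monotone minimizer $\max(\psi_-,\psi_+^s)$ lies above $\psi_-$ and coincides with it near that side. By the strong maximum principle the two coincide on the wet set of the former, and hence everywhere by monotonicity. So $\psi_+^s\le\psi_-$, and letting $s\to0$ gives uniqueness.

Continuity in $\Lambda$ follows from compactness, lower semicontinuity and uniqueness. The strong maximum principle for the differentiated equation gives $\partial_x\psi_\Lambda>0$.
\end{proof}

Put $w=Z-\psi_\Lambda$, extended by zero above $\Omega_L$. Near a dry point in $\{y<1\}$, the function $w$ is a local minimizer of $\int|\nabla w|^2+\Lambda^2\chi_{\{w>0\}}$. For $\Lambda>0$ we use two results of \cite{AC} on such minimizers in the plane.
\begin{itemize}
\item The free boundary is locally an analytic curve. The function $w$ is positive on one side of it only, is smooth up to it, and satisfies $|\nabla w|=\Lambda$ on it.
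\item There is an absolute $c>0$ such that $w\le c\Lambda r$ in $B_r$ implies $w=0$ in $B_{r/2}$.
\end{itemize}
Thus $p=p_e:=p_0(Z)-\Lambda^2/2$ on the free boundary. For $0<y<1$ let $\Upsilon_\Lambda(y)=\sup\{x<L:\psi_\Lambda(x,y)<Z\}$.

\begin{lem}\label{struct}
The free boundary has no horizontal tangent, $\Upsilon_\Lambda$ is continuous, and $x_\Lambda=\lim_{y\uparrow1}\Upsilon_\Lambda(y)$ exists. All points of $\Omega_L$ with $y>1$ are wet, and so are those with $y=1$ and $x<x_\Lambda$. Moreover $x_0=L$.
\end{lem}

\begin{proof}
At a free boundary point with horizontal tangent one has $w_x=0$. Differentiating $|\nabla w|=\Lambda$ along the curve gives $w_{xy}=0$, which contradicts the Hopf lemma. So $\Upsilon_\Lambda$ is analytic where it is less than $L$. Being lower semicontinuous, it is continuous.

Near its zero set, $w$ is continuous, nonnegative, and harmonic where it is positive. So it is subharmonic there, also across $y=1$. Its Riesz measure is locally finite and dominates $\Lambda$ times the length of the free boundary. Hence $\Upsilon_\Lambda$ cannot oscillate as $y\uparrow1$.

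Consider a ball in which the last term of $J_\Lambda$ is absent, or in which almost every point with $y<1$ is wet. There $\psi_\Lambda$ minimizes $\int G$. Extending $\fp$ constantly for $z>Z$, we see that the constraint $\varphi\le Z$ is inactive. So $\psi_\Lambda$ solves \eqref{EL} in the ball, and it is harmonic near the level $Z$. The remaining claims follow from the strong maximum principle.
\end{proof}

\begin{prop}\label{fit}
If $\Lambda_0$ is large, then $x_\Lambda=0$ for some $\Lambda\in(0,\Lambda_0)$.
\end{prop}

\begin{proof}
\emph{Step 1. The sets $\{x_\Lambda>0\}$ and $\{x_\Lambda<0\}$ are open.} Let $\Lambda_j\to\Lambda$. Suppose that either $x_\Lambda>0\ge x_{\Lambda_j}$ for all $j$, or $x_\Lambda<0\le x_{\Lambda_j}$ for all $j$. Take a small disc $B$ centered on $y=1$, strictly between $x=0$ and $x=x_\Lambda$. One half of $B$ is wet for $\psi_\Lambda$, and $w=0$ on the other half.

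Near $B\cap\{y\ge1\}$, the function $w_j$ vanishes in the first case, and it is positive and harmonic in the second. In $B\cap\{y<1\}$ it is a local minimizer. So in both cases the inner variation identity
\[
\int(|\nabla w_j|^2+\Lambda_j^2\chi_{\{w_j>0\}})\nabla\cdot\eta-2\nabla w_j\cdot D\eta\,\nabla w_j=0
\]
holds for all $\eta\in C_c^\infty(B;\R^2)$.

We have $w_j\to w$ uniformly, and $2\int\zeta|\nabla w_j|^2=\int w_j^2\Delta\zeta$ for $\zeta\in C_c^\infty(B)$. Hence $w_j\to w$ in $H^1_{loc}(B)$. The characteristic functions converge a.e. In the second case this uses $\Lambda>0$ and the nondegeneracy result quoted above. The limit identity gives $|\nabla w|=\Lambda$ on the horizontal diameter. Thus the harmonic function $w$ equals $\Lambda|y-1|$ in the wet half. This contradicts $\partial_x\psi_\Lambda>0$.

\emph{Step 2. One has $x_{\Lambda_0}<0$.} Compare $\psi_{\Lambda_0}$ with
\[
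\phi_{t_0}-(1-\Lambda_0(x+L))_+(\phi_{t_0}-\phi_{\bar t}).
\]
Since $\cH(t_0)\le C/\Lambda_0$ and $\phi_{t_0}'\le C\Lambda_0$, we get $\min J_{\Lambda_0}\le C\Lambda_0$. So the wet area in $\{y<1\}$ is at most $C/\Lambda_0$, and there is a dry point in $(0,1)\times(\frac14,\frac34)$.

Fix a disc of radius $r_1=r_1(S_1)$ in $\Omega\cap\{y>1\}$. At a minimum point of $\psi+2Zr_1^{-2}|\cdot-\text{center}|^2$ in this disc we have $|\nabla\psi|\le4Z/r_1$. Hence
\begin{equation}\label{point}
\sigma\le C(K,S_1)\quad\text{at some point of every such disc.}
\end{equation}
If $x_{\Lambda_0}\ge0$, then (H) holds in the interior of $\Omega\cap\{|x|<L-1\}$. Apply \eqref{mod} along a chain of interior discs from the point in \eqref{point} to the dry point. This bounds $\log(K+1-t_0)$ independently of $\Lambda_0$, which is false for large $\Lambda_0$.

Since $x_0=L>0$, the proposition follows from the connectedness of $[0,\Lambda_0]$.
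\end{proof}

We call $\psi=\psi_\Lambda$ with $x_\Lambda=0$ an \emph{approximate jet}, and we let $\cO$ be its wet set. Near $S_1\setminus\{A\}$ it is harmonic. So $\nabla\psi$ is continuous and nonzero there, by the Kellogg--Warschawski theorem \cite[Theorems 3.5, 3.6]{Po}. On $S_0$ we have $\psi_y\ge\phi_{\bar t}'(0)>0$. Thus (H) holds in $|x|<L-1$.

Every point of $\Omega$ is joined by a path of bounded length to a disc as in \eqref{point} or to the ray $\{y=1,\ x>0\}$, where $p=p_e$. Hence \eqref{mod} and \eqref{point} bound first $p_e$ and then $p$. For $|x|\le3L/4$ we obtain
\begin{equation}\label{unif}
|p|+|\nabla\psi|\le C,\qquad|p(P)-p(P')|\le\frac C{\log(1/|P-P'|)},\qquad C=C(K,S_1),
\end{equation}
where $|P-P'|\le r_0$.

\section{Removal of the approximations and the far fields}\label{s5}

Let $\fp$ be the truncated gas. Let $(\psi_k,p_k)$ be approximate jets for smooth gases satisfying \eqref{conv}, with $L_k\to\infty$. By \eqref{unif}, these functions and their horizontal translates have locally uniformly convergent subsequences. We may assume that their outer pressures converge to some $p_e$.

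\begin{lem}\label{limit}
Suppose that $(\psi_k,p_k)\to(\psi,p)$ uniformly on a disc $B$. Suppose also that $B\subset\{y>1\}$, or that $B$ is wet for all large $k$. Then $v_k\to v$ in $L^2(B)$, and the limit satisfies \eqref{bern} and the momentum equations in $B$. Moreover $\psi$ minimizes $\int_BG$ among Lipschitz functions with values in $[0,Z]$ which agree with $\psi$ near $\partial B$.
\end{lem}

\begin{proof}
Each $\psi_k$ minimizes $\int_BG_k$. Let $\varphi$ be a competitor for $\psi$. Compare $\psi_k$ with $\zeta\varphi+(1-\zeta)\psi_k$, where the cutoff $\zeta$ differs from $1$ only in a thin ring at $\partial B$. These functions are uniformly Lipschitz for large $k$. Also $\nabla\varphi=0$ a.e.\ on $\{\varphi=Z\}$. So \eqref{conv} and dominated convergence give, after the ring is shrunk,
\begin{equation}\label{ls}
\limsup_k\int_BG_k(\nabla\psi_k,\psi_k)\le\int_BG(\nabla\varphi,\varphi).
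\end{equation}
By \eqref{young},
\[
\frac1{2K}\int_B|v_k-v|^2\le\int_BG_k(\nabla\psi_k,\psi_k)-\nabla\psi_k\cdot v-\fp_k(|v|,\psi_k).
\]
Use \eqref{ls} with $\varphi=\psi$, the weak convergence of $\nabla\psi_k$, and \eqref{conv} with Fatou's lemma. The upper limit of the right side is then at most
\[
\int_BG(\nabla\psi,\psi)-\nabla\psi\cdot v-\fp(|v|,\psi)=0 .
\]
Hence $v_k\to v$. The same inequalities show that $\int G_k(\nabla\psi_k,\psi_k)\to\int G(\nabla\psi,\psi)$ on every disc in $B$. With \eqref{ls}, this gives minimality. It also gives $p_k=G_k-\nabla\psi_k\cdot v_k\rightharpoonup\fp(|v|,\psi)$, which is \eqref{bern}. Finally, $\rho_k\bu_k\otimes\bu_k$ is the product of a weakly and a strongly convergent sequence.
\end{proof}

Near a point where $p<p_0(\psi)$, \eqref{conv} gives $q_k\ge c$ in the wet set. So Lemma \ref{angle} applies there. In the situation of Lemma \ref{limit}, the limit angle $\theta$ is therefore continuous near such a point, and $\psi$ is strictly increasing in the direction $n$.

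\begin{lem}\label{far}
Let $x_k\to\pm\infty$ with $|x_k|\le L_k/2$. Suppose that the translates $\psi_k(\cdot+x_ke_1)$ converge to a function $\phi(y)$. Upstream, $\phi=\phi_0$ and the translated pressures tend to $0$. Downstream, $\cH(p_e)\le1$, $\phi=\phi_{p_e}$, and the translated pressures tend to $p_e$.
\end{lem}

\begin{proof}
Let $p$ be a limit of the translated pressures. Lemma \ref{limit} applies near every point where $p\ne p_e$, $\phi<Z$ or $y>1$. Since $u_2=0$, it gives $p_y=0$ there. By continuity, $p$ is independent of $y$. By \eqref{bern} near $S_0$, it is a constant $t$. Downstream, $t=p_e$, as one sees on the line $y=1$.

Almost every level $z$ is attained at a point where $\phi'\neq0$ and \eqref{bern} holds. So $t\le p_0(z)$ for a.e.\ $z$, and hence for all $z$ by \eqref{prof}. On $\{\phi<Z\}$ we have $|\phi'|=\mu(t,\phi)$. Therefore $\phi$ needs a distance of at least $\cH(t)$ to rise from $0$ to $Z$, and equality forces $\phi=\phi_t$. This gives $t\le0$ upstream, with $\phi=\phi_0$ if $t=0$. Downstream it gives $\cH(t)\le1$, so $t<0$.

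If $t<0$, then $\theta$ is continuous on $\{\phi<Z\}$. So $\phi$ is strictly monotone on each component of this set, and hence $\phi=\phi_t$. This proves the downstream claim. Upstream it would give $\phi=Z$ on an interval below $\bar H$. There \eqref{bern} yields $t=p_0(Z)\ge0$, a contradiction.
\end{proof}

\begin{prop}\label{exist}
A subsequence of $(\psi_k,p_k)$ converges locally uniformly to a $\fp$-jet. This jet satisfies \eqref{unif} on $\overline\Omega$ and has the following properties.
\begin{enumerate}
\item[(a)] $p\to0$ upstream and $p\to p_e$ downstream, uniformly.
\item[(b)] $S_1\cup\Gamma$ is a $C^1$ curve. Its inclination is uniformly continuous, lies in $(-\pi,0)$ and tends to $0$ downstream. Moreover $\psi<Z$ in $\cO\cap\{y\le1\}$.
\item[(c)] $\theta$ is continuous on the relatively open set $\cR=\overline\cO\cap\{p<p_0(\psi)\}$, and uniformly continuous on $\overline\cO\cap\{p\le\min p_0-c\}$ for each $c>0$. In $\cR\cap\cO$ one has $-\pi<\theta<0$.
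\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Far fields.} Let $(\psi,p)$ be a limit. It is monotone in $x$, so $\psi$ has limits as $x\to\pm\infty$. A diagonal argument and Lemmas \ref{limit} and \ref{far} identify these limits as $\phi_0$ and $\phi_{p_e}$. They also give (a), the convergence of the velocities, and $p_e<0$.

\emph{Step 2. The free boundary.} Let $\Gamma_k$ be the arc of the free boundary issuing from $A$. It continues until it reaches $x=L_k$. Since $p_e<0\le p_0$, \eqref{unif} and \eqref{conv} give $q_k\ge c$ at wet points within a fixed distance of $\Gamma_k\cap\{|x|\le L_k/2\}$. Lemma \ref{angle} now has two consequences there.

First, the inclinations of the curves $S_1\cup\Gamma_k$ are equicontinuous in arclength, also across $A$. Second, if $P\in\Gamma_k$ and $e$ is a unit vector with $e\cdot n(P)\le-c_1<0$, then
\begin{equation}\label{cone}
\psi_k(P+se)\le Z-c_2s\qquad\text{for }0<s\le s_0,
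\end{equation}
where $c_2$ and $s_0$ depend on $c_1$ but not on $k$ or $P$. Indeed, the ray starts in the wet set. As long as it stays there, $\theta_k$ is close to $\theta_k(P)$, so $\psi_k$ decreases at a definite rate.

Thus the wet side of $\Gamma_k$ contains one-sided Lipschitz neighborhoods of fixed size. In them, $-\theta_k$ and $\pi+\theta_k$ are positive solutions of the uniformly elliptic first equation in \eqref{ell}. Their conormal derivatives vanish on $\Gamma_k$. After flattening and even reflection, the Harnack inequality applies. Near $A$ the angle is close to $\theta_w(A)$. By a Harnack chain, $\theta_k$ stays away from $0$ and $-\pi$ on each bounded portion of $\Gamma_k$.

So the $\Gamma_k$ converge to a $C^1$ graph $\Gamma=\{x=\Upsilon(y),\ \uH<y\le1\}$ of infinite length, on which $\psi=Z$ and $p=p_e$. Since $\int_\Gamma|\sin\theta|\le1$ and $\theta$ is uniformly continuous, $\theta$ tends to $0$ or to $-\pi$. The second case contradicts $\psi\to\phi_0$ upstream. Hence $\Upsilon(\uH+)=\infty$.

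By \eqref{cone} with $e=-e_2$, we get $\uH=\cH(p_e)$, and $\psi<Z$ for $y\le\uH$. By \eqref{cone} with $e=-e_1$ and monotonicity, $\psi<Z$ to the left of $\Gamma$. To the right of $\Gamma$ we have $\psi=Z$. There $p=p_e$, because the $\psi_k$ are monotone and $\Gamma_k\to\Gamma$. This proves (b).

\emph{Step 3. The equations.} By (b), Lemma \ref{limit} applies near every point of $\cO$. The continuity statements in (c) follow from Lemma \ref{angle}, since every compact subset of $\cO$ is wet for large $k$.

On a component of $\cR\cap\cO$, the Harnack inequality for $-\theta_k$ and $\pi+\theta_k$ shows that either $-\pi<\theta<0$ or $\psi_x\equiv0$. In the second case $\psi<Z$, and $\psi$ and $p$ are constant on horizontal segments by \eqref{bern}. So the component contains a whole horizontal line. This is impossible, because $\phi_0<\phi_{p_e}$ for $0<y<\bar H$. Finally, $\{\bu\ne0\}$ and $\cR$ agree up to a null set.
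\end{proof}

\section{Uniqueness}\label{s6}

Let $(\psi,p)$ be any $\fp$-jet. Define
\[
D=\{(y,z):0<y<\bar H,\ \phi_0(y)<z<\phi_{p_e}(y)\},\qquad X(y,z)=\min\{x:\psi(x,y)\ge z\}.
\]
The boundary of $D$ consists of the upstream curve, the downstream curve, and the segment $\{z=Z,\ \uH\le y\le\bar H\}$. Let $\mathsf P(y,z)$ and $V(y,z)$ be the values of $p$ and $v$ at $(X(y,z),y)$. Since $\psi$ is monotone in $x$,
\[
\int_\cO f\psi_x\,dx\,dy=\int_Df(X,y)\,dy\,dz .
\]
Moreover $X(y,\psi(x,y))=x$ a.e.\ on $\{\psi_x>0\}$. On this set, preimages of null sets under $(x,y)\mapsto(y,\psi)$ are null.

\begin{lem}\label{force}
There is a Lipschitz function $F$ on $\overline D$ with the following properties.
\begin{enumerate}
\item[(a)] $\nabla F=(\mathsf P,V_2)$ a.e.\ in $D$, and $\partial_y[F(y,\psi)]=G(\nabla\psi,\psi)-v_1\psi_x$ a.e.\ in $\cO$.
\item[(b)] On either far field curve $z=\phi(y)$ one has $F=\int_0^yG(\phi'e_2,\phi)$.
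\item[(c)] For $\uH<y<\bar H$, $F_y(y,Z)$ is the pressure at the point of $S_1\cup\Gamma$ of height $y$.
\item[(d)] $F(y+s,z)-F(y,z)\le s\,p_0(z)$ for every $z$ and $s>0$, whenever both points lie in $D\cup\{z=Z,\ \uH<y<\bar H\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the horizontal momentum equation there is a Lipschitz function $\Phi$ with $d\Phi=p\,dy+u_1\,d\psi$. This is the flow force function. Since $|\Phi_x|\le C\psi_x$, we can normalize $\Phi=0$ on $S_0$ and write $\Phi=F(y,\psi)$, with $F_z=V_2$.

Let $\zeta\in C_c^\infty(D)$. Then $\zeta(y,\psi)$ has compact support in $\cO$, and
\[
\int_DF\zeta_y=\int\Phi\,d\psi\wedge d[\zeta(y,\psi)]=-\int\zeta(y,\psi)\,d\psi\wedge d\Phi=-\int_D\zeta\,\mathsf P .
\]
Together with \eqref{bern}, this proves (a). Letting $x\to\pm\infty$ in $\Phi$ gives (b).

Letting $z\uparrow Z$ gives $F_y(y,Z)=p(X(y,Z),y)$. On $\cO\cap\{\psi=Z\}$ we have $\nabla\psi=0$ and $p=p_0(Z)$ a.e. So for a.e.\ $y$, the continuous function $p$ is constant on the segment from $(X(y,Z),y)$ to $S_1\cup\Gamma$. This gives (c).

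Finally, $\mathsf P\le p_0(z)$ a.e., so (d) holds for a.e.\ $z$. It holds for every $z$ by continuity and the last condition in \eqref{prof}.
\end{proof}

Let $(\tilde\psi,\tilde p)$ be a second $\fp$-jet with $p_e\le\tilde p_e$. Then $\tilde D\subset D$. Put $W=F-\tilde F$ and $\Sigma=\partial\tilde D\setminus\{z=Z,\ 1<y<\bar H\}$.

\begin{lem}\label{mp}
The maximum and the minimum of $W$ over $\overline{\tilde D}$ are attained on $\Sigma$.
\end{lem}

\begin{proof}
Otherwise there is a constant $c_0$ such that $\zeta=\max(W-c_0,0)$, or $\zeta=\min(W-c_0,0)$, vanishes near $\Sigma$ but not identically. Extend $\zeta$ by zero, and let $N=\{\zeta\ne0\}$. We claim that, at a.e.\ point with $(y,\psi)\in N$,
\begin{equation}\label{cal}
\partial_y[W(y,\psi)]\ge\big(\tilde V_1-V_1+c|V-\tilde V|^2\big)(y,\psi)\,\psi_x .
\end{equation}
On $\{\psi_x>0\}$ the chain rule is valid, and \eqref{young} gives
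\begin{align*}
\partial_y[\tilde F(y,\psi)]&=\fp(|\tilde V|,\psi)+\tilde V\cdot\nabla\psi-\tilde V_1\psi_x\\
&\le G(\nabla\psi,\psi)-\tilde V_1\psi_x-\tfrac1{2K}|V-\tilde V|^2 .
\end{align*}
On the remaining set $\nabla\psi=0$ a.e., and Lemma \ref{force}(d) gives
\[
\partial_y[\tilde F(y,\psi)]\le p_0(\psi)=G(0,\psi).
\]
Since $\psi_x$ is bounded, \eqref{cal} follows from Lemma \ref{force}(a).

Integrating \eqref{cal}, and then exchanging the roles of the two jets, we obtain
\begin{align*}
\int_\Omega\partial_y[\zeta(y,\psi)]&\ge\int_N\tilde V_1-V_1+c|V-\tilde V|^2,\\
\int_\Omega\partial_y[\zeta(y,\tilde\psi)]&\le\int_N\tilde V_1-V_1-c|V-\tilde V|^2 .
\end{align*}
The functions $\zeta(y,\psi)$ and $\zeta(y,\tilde\psi)$ have bounded support. They vanish on $\partial\Omega\setminus S_1$ and agree on $S_1$. So the two left sides are equal, and $V=\tilde V$ a.e.\ in $N$. By \eqref{bern}, $\mathsf P=\tilde{\mathsf P}$ there too. Hence $\nabla\zeta=0$, a contradiction.
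\end{proof}

\begin{prop}\label{unique}
There is exactly one $\fp$-jet.
\end{prop}

\begin{proof}
\emph{Step 1. The outer pressure.} Suppose that $p_e<\tilde p_e$. By Lemma \ref{force}(b), $W=0$ on the upstream curve. By \eqref{young}, the inequality
\[
F_y+\mu F_z\le G(\mu e_2,z),\qquad\mu=\mu(\tilde p_e,z),
\]
holds a.e.\ in $D$. Integrate it along almost every small $y$-translate of the downstream curve of $\tilde D$, and use continuity. By Lemma \ref{force}(b), $W$ is nonincreasing along this curve, starting from $W(0,0)=0$.

By Lemma \ref{force}(c), $W_y(y,Z)=p_e-\tilde p_e<0$ for $\cH(\tilde p_e)<y<1$. Thus $\min_\Sigma W=W(1,Z)$. But both pressures are continuous at $A$, so $W_y(y,Z)<0$ also for $y$ slightly larger than $1$. This contradicts Lemma \ref{mp}.

So $p_e=\tilde p_e$. Then $W=0$ on $\Sigma$, and Lemma \ref{mp} gives $W\equiv0$. Hence $\mathsf P=\tilde{\mathsf P}$ and $V_2=\tilde V_2$. Since $V_1,\tilde V_1\ge0$, \eqref{bern} gives $V=\tilde V$.

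\emph{Step 2. The streamlines.} We may take $\psi$ to be the jet of Proposition \ref{exist}. For $\zeta\in C_c^\infty(D)$ we have
\[
\int_DX\zeta_y=\int x\,d\psi\wedge d[\zeta(y,\psi)]=\int_\cO\zeta(y,\psi)\psi_y=\int_D\zeta\,\frac{V_2}{V_1},
\]
because $\psi_y=0$ a.e.\ on $\{\psi_x=0\}$. The same identity holds for $\tilde X$. So $X-\tilde X=g(z)$ a.e., with $g$ locally bounded in $(0,Z)$.

By Proposition \ref{exist}(a) and (c), $\psi$ is strictly increasing in $x$ far downstream in $\cO$. So $X\to\infty$ at each point of the downstream curve with $0<z<Z$, and the same is true of $\tilde X$. Near such a point both pressures are negative. Hence $\psi_x>0$ and $\tilde\psi_x>0$ a.e.\ in the corresponding regions. Therefore $X$ and $\tilde X$ are absolutely continuous in $z$ there, with the same derivative $1/(\rho V_1)$.

Thus $g$ is constant. Let $z\uparrow Z$. As in the proof of Lemma \ref{force}(c), $X(y,Z)=\Upsilon(y)$ for a.e.\ $y\in(\uH,1)$, since $p_e<p_0(Z)$. So $\Upsilon-\tilde\Upsilon=g$. At $y=1$ this gives $g=0$. Hence $\psi=\tilde\psi$, and $p=\tilde p$ by \eqref{bern}.
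\end{proof}

\section{The critical mass flux}\label{s7}

In this section the nozzle and $Z$ are fixed. We consider data $(\eps_j,b_j)\to(\eps,b)$, where $\eps>0$, the convergence $b_j\to b$ is uniform, and all profiles satisfy \eqref{prof}.

\begin{lem}\label{stab}
Fix $M_\sharp$, and let $\eps_j\le M_\sharp$. Then the jets $(\psi_j,p_j)$ of the truncated gases converge to the $\fp$-jet uniformly on $\overline\Omega$.
\end{lem}

\begin{proof}
By uniqueness, each $(\psi_j,p_j)$ is a limit of approximate jets. A diagonal sequence of these satisfies \eqref{conv}. So Propositions \ref{exist} and \ref{unique} give locally uniform convergence, and the outer pressures converge.

The far field stream functions converge as well. Upstream this holds because $1/b_j\to1/b$ a.e.\ with $\int1/b_j=\int1/b=\bar H$. Now let $x_j\to\pm\infty$. By monotonicity, the translates $\psi_j(\cdot+x_je_1)$ lie between $\psi_j(\pm R,\cdot)$ and the far field of $\psi_j$, for every fixed $R$. So they converge to the far field of $\psi$. Lemma \ref{far}, applied to a diagonal sequence, gives the convergence of the translated pressures.
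\end{proof}

\begin{prop}\label{open}
\begin{enumerate}
\item[(a)] If Problem \ref{pb} is solvable for $(\eps_j,b_j)$ with $\mathfrak M\le M_1<1$, then it is solvable for $(\eps,b)$.
\item[(b)] If it is solvable for $(\eps,b)$, then it is solvable for $(\eps_j,b_j)$ when $j$ is large.
\end{enumerate}
\end{prop}

\begin{proof}
In (b), let $M_1=\mathfrak M$. In both cases $\eps\le M_1$, and we choose $M_\sharp\in(M_1,1)$. Let $\pi_1(b,\eps)>\pi_\sharp(b,\eps)$ be the pressures of the states with Mach numbers $M_1$ and $M_\sharp$. They are continuous, and increasing in $b$. The bound $\mathfrak M\le M_1$ means
\begin{equation}\label{pi}
p\ge\pi_1(b(\psi),\eps).
\end{equation}
The set where \eqref{pi} fails is relatively open in $\overline\cO$, so the inequality then holds everywhere. It passes to uniform limits, because $b$ is lower semicontinuous. This proves (a).

For (b), suppose that $p_j(P_j)<\pi_\sharp(b_j(z_j),\eps_j)$ along a subsequence, where $z_j=\psi_j(P_j)$. By Lemma \ref{stab},
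\[
p(P_j)\le\pi_1(b(z_j),\eps)-c
\]
for some $c>0$ and all large $j$. The downstream shear flow satisfies \eqref{pi}, so $p(P_j)\le p_e-c$. By Proposition \ref{exist}(a), we may assume that $P_j\to P\in\cR$.

By Proposition \ref{exist}(c), $\psi$ maps each neighborhood of $P$ in $\overline\cO$ onto a neighborhood of $\psi(P)$ in $[0,Z]$. Choose $P_j'\to P$ with $\psi(P_j')=z_j$. Then \eqref{pi} gives $p(P_j')\ge p(P_j)+c$, which contradicts the continuity of $p$. So the truncation is inactive for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{(i)--(iii).} Take $M_\sharp=1/2$, so that $K=K(\gamma)$. By \eqref{unif}, the $\fp$-jet has $q\le C(\gamma,S_1)$. Since $q_\sharp\ge c/\eps$, the truncation is inactive for $\eps\le\eps_0(\gamma,S_1)$. Conversely, every solution has $\eps\le\mathfrak M<1$. With Proposition \ref{open}(b), this proves (i).

Any two solutions are $\fp$-jets for a common $M_\sharp$, so (ii) follows from Proposition \ref{unique}. If $\mathfrak M$ stayed away from $1$ along a sequence tending to a point of $\partial\cQ$, that point would belong to $\cQ$ by Proposition \ref{open}(a). This is impossible, as $\cQ$ is open. So (iii) holds.

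\emph{(iv).} The statements on $\Gamma$ are in Proposition \ref{exist}(b). If $\bar u$ is continuous, then $q$ is continuous by \eqref{bern}. Since $\theta$ is continuous where $q>0$, so is $\bu$.

Now let $\bar u\in C^{1,1}$ be positive with $\bar u'(\bar H)\ge0$. In the normalized variables put $\mathcal B=b^2/2$. Then $\mathcal B\in C^{1,1}$, $\mathcal B'(Z)\ge0$ and $G_z=\rho\mathcal B'$. In $\cO\cap\{y>1\}$ we may vary the minimizer $\psi$ downwards, by Lemma \ref{limit}. For $w=Z-\psi$ this gives, in the weak sense,
\[
-\nabla\cdot(\rho^{-1}\nabla w)\ge\rho\mathcal B'(\psi)\ge-Cw .
\]
By the weak Harnack inequality, $w>0$. So $\psi<Z$ throughout $\cO$, and $\psi$ solves \eqref{EL} there.

Elliptic regularity \cite{GT,LU} gives $\psi\in C^{2,\alpha}_{loc}(\cO\cup S_0)$, with bounds that are uniform under translation. This yields the convergence to the far fields in the stated norms. The Harnack inequality for $\psi_x\ge0$ gives $u_2<0$.

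Finally, $\psi$ is $C^1$ up to $\Gamma$, with $\psi_x>0$ there. So $X$ is $C^1$ up to $z=Z$ for $\uH<y<1$. It solves the elliptic equation $\partial_yV_2=\partial_z\mathsf P$ with the conormal condition $\mathsf P=p_e$, where $V_2$ and $\mathsf P$ are $C^{1,1}$ functions of $(\nabla X,z)$. Regularity for conormal problems \cite[Chapter 10]{LU} gives $\Upsilon=X(\cdot,Z)\in C^{2,\alpha}_{loc}$.
\end{proof}

\section{Nonexistence at an intermediate mass flux}\label{s8}

We prove Theorem \ref{counter}, working with the physical gas in the normalized variables. Let $\eps_1=1/2$ and $\eps_2=\sqrt{1-\beta^2}>\eps_1$. These correspond to fluxes $Q_1>Q_2$. The small parameters will be chosen in the order $\beta$, $\ell$, $\delta$, $r$, $\eta$, $r_1$.

The \emph{basic wall} is $y=1+\delta h(x)$, $x\le0$. Here $h$ is smooth, $h(0)=0$, $-C/\ell\le h''\le0$, and
\[
h'=-e^x\ \text{ for }x\le-4,\qquad h'=-1\ \text{ on }[-3,-2-\ell],\qquad h'=-2\ \text{ on }[-2+\ell,0].
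\]
Thus $\bar H\le1+C\delta$. Let $T=\{x:\ell<|x+2|<1\}$.

A \emph{modified wall} is obtained by replacing $h'$ with $h'+\eta\chi(x-x_*)$. Here $[x_*-2r,x_*+2r]\subset T$, $0<2r_1<r<1/4$, and $0<\eta\le\min\{1/2,1/\log(1/r)\}$. The function $\chi$ is smooth and odd, with $0\le\chi\le1$ on $[0,\infty)$. It satisfies $\chi'>0$ on $[0,r_1)$, $\chi=1$ on $[r_1,r]$, $|\chi'|\le2/r$ on $[r,2r]$, and $\chi=0$ on $[2r,\infty)$. The modified wall has a small bump protruding into the gas, with a convex tip of width $2r_1$.

We call a profile \emph{regular} if it is smooth, positive, constant near both ends, and has maximum $1$.

\begin{lem}\label{flat}
There is $C_1=C_1(\gamma)$ such that the following holds for regular profiles, when $\delta$ is small in terms of $\beta$ and $\ell$.
\begin{enumerate}
\item[(a)] For the basic or a modified wall, any solution with $\eps=\eps_1$ satisfies $p\le C_1\delta\log(1/\ell)$.
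\item[(b)] For the basic wall, a solution with $\eps=\eps_2$ exists. It satisfies $|\theta|\le3\delta$ and $-C(\beta,\ell)\delta\le p\le p_0(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{main}(iv) and elliptic regularity, a solution is smooth in $\overline\cO\setminus\{A\}$. It has $\nabla\psi\ne0$ on the wall by the Hopf lemma, and on $S_0$ because $\psi\ge\phi_0$. So Section \ref{s3} applies.

By Proposition \ref{exist}(c), $\theta\to0$ uniformly at both ends. The maximum principle for \eqref{ell}, with $\theta_n=0$ on $\Gamma$, gives $|\theta|\le3\delta$. A positive maximum of $p$ cannot lie on $\Gamma$, where $p=p_e<0$. It cannot lie on $S_0$ either, where $p_n=0$. So it is attained at a wall point where $p_n>0$, that is, where $\theta_s<0$. In particular $p\le p_0(Z)$.

For $x\le0$, the height of the vertical section of $\Omega$ is
\begin{equation}\label{height}
\int_0^Z\frac{dz}{\mu(p,z)\cos\theta}\in[1,\bar H].
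\end{equation}
Since $\cH(0)=\bar H$, each such section contains a point with $p\le0$. For $\eps\le\eps_2$, choose $c_\beta>0$ such that $M\le M_\beta<1$ wherever $p\ge-c_\beta$. For $-c_\beta\le p\le0$ we have $\partial_p\log\mu=-\kappa/(mq)\le-c(\beta)$. So \eqref{height} shows that each such section also contains a point with $p\ge-C(\beta)\delta$.

We apply Lemma \ref{pres} with $a=p$ and $R=2$ to the two halves of a vertical section of $\Omega$, taking $P$ to be the corresponding endpoint. For the basic wall, $\omega_P(s)\le C\delta\min(1,s/\ell)$. For a modified wall, a point $P$ with $\theta_s<0$ has $|x-x_*|\ge r$. At such a point the same bound holds with the extra term $C\eta\delta\min(1,s/r)$. In either case
\[
\sum_j\omega_P(2^{1-j})\le C\delta\log(1/\ell).
\]

(a) Where $p\ge0$ we have $M\le1/2$ and $mq\le C(\gamma)$. By \eqref{jac}, the inequality \eqref{half} holds on these levels with $K_1=K_1(\gamma)$. Use the section through the maximum point of $p$.

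(b) Let $\eps\le\eps_2$ be such that a solution exists. On the levels $p\ge-c_\beta$, the inequality \eqref{half} holds with $K_1=K_1(\gamma,\beta)$. Hence $p\ge-C(\beta,\ell)\delta$ on all sections with $x\le0$. In particular this holds for $p_e=p(A)$. The sections with $x>0$ contain the value $p_e$, so a bound of the same form holds on them. Thus $\mathfrak M\le M_\beta$ for small $\delta$. By Theorem \ref{main}(iii), the critical value of $\eps$ exceeds $\eps_2$.
\end{proof}

Define $a_*>0$ by $a_*^2=4C_1\delta\log(1/\ell)$. Let $\bar u$ be smooth and concave, with $\bar u=1$ on $[0,\bar H-\delta^2]$ and $\bar u(\bar H)=a_*$. Choose regular profiles $\bar u_j\ge a_*$ with the same integral as $\bar u$ and converging uniformly to it. By Lemma \ref{stab} and Proposition \ref{open}(a), the basic wall has a solution for $(\eps_2,\bar u)$. It satisfies
\begin{equation}\label{bds}
|\psi_x|\le\psi_y\tan3\delta,\qquad-C(\beta,\ell)\delta\le p\le p_0(Z)=\tfrac12a_*^2+O(\delta^2).
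\end{equation}

\begin{lem}\label{dead}
For suitable $\beta$, $\ell$ and $\delta$, this solution has $\psi=Z$ in a neighborhood of a wall point with abscissa $x_*\in T$.
\end{lem}

\begin{proof}
\emph{Step 1. The slow layer is thin.} Let $y=g(x)$ be the streamline $\psi=\bar H-\delta^2$, below which the flow is irrotational. By \eqref{bds} and Bernoulli's law, $\psi_y\ge\frac12(b(\psi)^2-a_*^2)^{1/2}$ where $\psi<Z$. By concavity, $\bar u-a_*\ge(\bar H-y)/(2\delta^2)$ for $y\ge\bar H-\delta^2$. Hence $\psi=Z$ as soon as $y-g(x)$ exceeds
\[
2\int_{\bar H-\delta^2}^{\bar H}\frac{\bar u\,dy}{(\bar u^2-a_*^2)^{1/2}}\le C\delta^2 .
\]
So if the lemma fails for given $\beta$, $\ell$ and all small $\delta$, then $g=1+\delta h+O(\delta^2)$ on $T$.

\emph{Step 2. Linearization.} Below $g$, \eqref{bds} gives
\[
\psi_y=1-\beta^2p+O(\delta^2),\qquad u_1=1-p+O(\delta^2),\qquad u_2=-\psi_x+O(\delta^2).
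\]
The functions $(\psi-y)/\delta$ are uniformly Lipschitz. Along a sequence $\delta\to0$ they converge on $[-3,-1]\times[0,1]$ to a function $\varphi$. Irrotationality and \eqref{bds} give
\begin{equation}\label{lin}
\beta^2\varphi_{xx}+\varphi_{yy}=0,\qquad|\varphi_x|\le3,\qquad\varphi_y\ge-2C_1\beta^2\log(1/\ell).
\end{equation}
Moreover $\varphi(x,0)=0$, and $\varphi(x,1)=h(-\infty)-h(x)$ for $x\in T$.

\emph{Step 3. The logarithmic singularity.} The function $f=\beta\varphi_x+i\varphi_y$ is holomorphic in $\zeta=(x+2)/\beta+i(1-y)$, and its real part is bounded by $3$. On the line $x=-2$ we thus have $|f'|\le C/\min(y,1-y)$. Also $|\int_0^1\varphi_y(-2,y)\,dy|\le C$. Hence $|f(i/2)|\le C$, independently of $\ell$.

The real part of
\[
f_1=f-2\beta-\frac{i\beta}\pi\log\zeta
\]
is bounded, and it vanishes for real $\zeta$ with $\ell/\beta<|\zeta|<1$. By reflection, $f_1$ is holomorphic in the annulus $\ell/\beta<|\zeta|<1$. Its circular means are constant, and $|f_1'|\le C/|\zeta|$ for $2\ell/\beta\le|\zeta|\le1/2$. So $|f_1(2i\ell/\beta)|\le C$. At this point,
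\[
\varphi_y\le-\frac\beta\pi\log(1/\ell)+C(\beta).
\]
This contradicts \eqref{lin} if $\beta\le1/(4\pi C_1)$ and $\ell$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Lemma \ref{dead} proves (ii).

For (i), choose $r$ and then $\eta$ so small that the bump at $x_*$ lies in the stagnant neighborhood, for every $r_1$. The solution of Lemma \ref{dead} is then also a solution for the modified wall. By Proposition \ref{open}(b), for each $r_1$ the modified wall admits a solution for $(\eps_2,\bar u_j)$ with some large $j$.

Suppose that it also admits a solution for $(\eps_1,\bar u_j)$. Since $\bar u_j\ge a_*$, we have $p_0\ge a_*^2/2=2C_1\delta\log(1/\ell)$. By Lemma \ref{flat}(a), $p_0(\psi)-p\ge C_1\delta\log(1/\ell)$. The flow is subsonic, so $\rho$ is bounded above and below in terms of $\gamma$, and $\kappa\le1$. Hence \eqref{jac} gives
\[
|\nabla\theta|^2\le K_1|\nabla p\wedge\nabla\theta|,\qquad\osc p\le C(\gamma).
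\]
Here $K_1$ is independent of $r_1$, of $j$, and of how close the flow comes to the sonic state.

Let $P_*$ be the tip of the bump. Let $I$ be the open interval of wall angles taken on $|x-x_*|<r_1$, so that $|I|\ge\eta\delta$. Each $t\in I$ is a value of $\theta$ in $\cO\cap B_{3r_1}(P_*)$. It is the wall angle at exactly one point of $\overline{B_r(P_*)}$. If a level arc $\{\theta=t\}$ stayed in this disc, both its ends would converge to that point. This is impossible, as $p$ is strictly monotone along the arc. So for every regular $t\in I$ some level arc crosses $B_r(P_*)\setminus B_{3r_1}(P_*)$. Lemma \ref{LA}(a) yields
\[
\eta\delta\le\frac{CK_1}{\log(r/(3r_1))},
\]
which is false for small $r_1$. For such $r_1$, the modified wall and the profile $\bar u_j$ satisfy $Q_2\in\cQ$ and $Q_1\notin\cQ$.
\end{proof}

\end{document}
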